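\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\stabi}[1]{\mathit{Stab}(#1)}
\newcommand{\hgt}{\mathit{ht}}
\newcounter{oq}
\newcommand{\que}{\refstepcounter{oq}\par\smallskip{\bf \theoq.}~}

\begin{document}

\title{Universal covers, color refinement, and the diameter:\\ Tight bounds for the depth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $T(n,D)$ be the least depth at which isomorphism of two truncated rooted universal covers forces isomorphism of the full covers, for simple graphs with at most $n$ vertices and diameter at most $D$. Boldi and Vigna showed that $T(n,D)\le n+D$. Krebs and Verbitsky [LICS 2015] proved a lower bound of $2n-16\sqrt n$ for unrestricted diameter and asked whether $n+D$ is tight up to $o(n)$ when $D$ is a constant fraction of $n$. We answer this question affirmatively and determine the order of the error term in the whole range $2\le D\le n$:
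\[
T(n,D)=n+D-\Theta\bigl(\min\{(D-n/2)_+,\sqrt n\}\bigr)-O(1).
\]
Thus the Boldi--Vigna bound is tight up to an additive constant exactly when $D\le n/2+O(1)$.

The upper bound comes from a structural result on color refinement. If a connected $n$-vertex graph needs $n-\lambda$ refinement rounds and $\lambda$ is at most a small constant times $\sqrt n$, then its diameter is at most $n/2+O(\lambda)$.
\end{abstract}

\section{Introduction}

The non-backtracking walks that start at a vertex $x$ of a connected graph $G$ form a rooted tree $U_x(G)$, the \emph{universal cover} of $G$. Since the work of Angluin \cite{Angluin}, this tree has been a standard tool for studying anonymous networks. Its truncation $U^t_x(G)$ at depth $t$ represents what a processor at $x$ can learn in $t$ rounds of communication.

How many rounds may pass before the processor has learned all it ever will? Let $T(n,D)$ be the least $t$ such that
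\[
U^t_x(G)\cong U^t_y(H)\implies U_x(G)\cong U_y(H)
\]
for all connected simple graphs $G$ and $H$ with at most $n$ vertices and diameter at most $D$. Norris \cite{Norris} proved that depth $n-1$ suffices when $G=H$ and asked whether depth $n$ suffices in general. Krebs and Verbitsky \cite[Theorem 3.2]{KV} refuted this by showing that
\begin{equation}\label{eq:KV}
T(n,n)\ge 2n-16\sqrt n.
\end{equation}
In the other direction, Boldi and Vigna \cite{BV} proved that $T(n,D)\le n+D$. It is noted in \cite{KV} that this is asymptotically tight at the two extremes $D=o(n)$ and $D=(1-o(1))n$. The first open question of that paper concerns the diameters in between, with $D=n/2$ as a test case.

We extend \eqref{eq:KV} to every diameter and find the order of the gap $n+D-T(n,D)$. Write $z_+=\max\{z,0\}$. We prove that there is a constant $c>0$ such that, for all large $n$ and all $2\le D\le n$,
\begin{align}
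T(n,D)&\ \ge\ n+D-\min\{38+(D-n/2)_+,\ 16\sqrt n\},\label{eq:lower}\\
T(n,D)&\ \le\ n+D-\bigl\lfloor c\cdot\min\{(D-n/2)_+,\ \sqrt n\}\bigr\rfloor.\label{eq:upper}
\end{align}
The test case $D=n/2$ is therefore a threshold. Up to this value the gap is at most $38$. Over the next $\sqrt n$ values of $D$ it grows linearly, and from there on it is $\Theta(\sqrt n)$. The bound \eqref{eq:KV} is the case $D=n$ of \eqref{eq:lower}.

\smallskip\noindent
{\bf Relation to color refinement.}
Let $\stabi G$ be the number of rounds that color refinement takes on $G$. Kiefer and McKay \cite{KM} found infinitely many graphs with the largest possible value $\stabi G=n-1$, and Kiefer and de Mel \cite{KdM} classified those of maximum degree at most $4$. To prove \eqref{eq:upper} we have to understand graphs of arbitrary degree that fall short of this value by as many as $c\sqrt n$ rounds. One consequence is that $\stabi G=n-O(1)$ forces the diameter to be at most $n/2+O(1)$. The graphs of Section \ref{ss:small} show that this is best possible.

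\smallskip\noindent
{\bf Related work.}
Our constructions use two earlier ideas. From \cite{KV} we take the periodic chain of small gadgets separated by paths of length about $\sqrt n$. From \cite{KM} we take the ladder whose rungs first become color classes and are then split one at a time. Sequences of two-element classes joined by matchings are analyzed in \cite{KM,KdM}, and the last step of Lemma~\ref{lem:ladder} is an argument of that kind.

The answer depends on the network model. For digraphs with loops and multiple arcs, depth $2n-2$ may be necessary \cite{BV}. For port-numbered networks the right order of magnitude is $D+D\log(n/D)$, by results of Hendrickx \cite{Hendrickx} and of Dereniowski, Kosowski, and Pajak \cite{DKP}.

\smallskip\noindent
{\bf Organization of the paper.}
Section \ref{s:prelim} translates the problem into the language of color refinement. Section \ref{s:lower} proves \eqref{eq:lower} (Theorem \ref{thm:lower}), with one construction for each side of the threshold. Section \ref{s:upper} bounds $\stabi G$ in terms of the diameter (Theorem \ref{thm:upper}) and deduces \eqref{eq:upper}. Section \ref{s:open} lists open questions.

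\section{Universal covers and color refinement}\label{s:prelim}

\subsection{Basic definitions and facts}

Apart from universal covers, all graphs are finite, simple, and undirected. We write $N(v)$ for the neighborhood of $v$, and $N(Z)=\bigcup_{v\in Z}N(v)$. \emph{Color refinement} starts with a constant coloring $C^0$. In \emph{round} $i$ it assigns to $v$ the color $C^i(v)$, which consists of $C^{i-1}(v)$ and the multiset of $C^{i-1}$-colors on $N(v)$. A color class of $C^i$ is an \emph{$i$-class}. The least $i$ for which the $i$-classes and the $(i+1)$-classes coincide is $\stabi G$, and these classes are called \emph{stable}.

Two consequences of the definition will be used constantly.
\begin{description}
\item[(L)] If $C^i(u)=C^i(v)$, then each walk $u=u_0,\dots,u_j$ with $j\le i$ can be \emph{lifted} to a walk $v=v_0,\dots,v_j$ with $C^{i-k}(u_k)=C^{i-k}(v_k)$ for all $k$.
\item[(N)] If $Z$ is a union of $i$-classes, then $N(Z)$ is a union of $(i+1)$-classes. Hence the vertices within distance $j$ of $Z$ form a union of $(i+j)$-classes.
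\end{description}

\begin{lemma}[{\cite[Section 2.3]{KV}}]\label{lem:UC}
For connected $G$ and $H$, we have $U^i_x(G)\cong U^i_y(H)$ if and only if $C^i(x)=C^i(y)$. Moreover, $U_x(G)\cong U_y(H)$ if and only if this holds for all $i$.
\end{lemma}

We need the Boldi--Vigna bound in the following form.

\begin{lemma}\label{lem:BV}
Let $G$ and $H$ have diameter at most $D$, and let $s=\stabi G$. If $U^{s+1+D}_x(G)\cong U^{s+1+D}_y(H)$, then $U_x(G)\cong U_y(H)$.
\end{lemma}

\begin{proof}
By (L), the same $C^{s+1}$-colors occur in $G$ and in $H$, and hence so do the same $C^s$-colors. Thus $C^s$ and $C^{s+1}$ have equally many colors on the disjoint union of $G$ and $H$. So $C^s$ is stable there, and $x$ and $y$ are never separated.
\end{proof}

\subsection{Comparing two graphs on one vertex set}

Let $G$ and $H$ be connected graphs on the same vertex set $V$. A partition $\Pi$ of $V$ \emph{absorbs} a set $S\subseteq V$ if $|N(v)\cap S|$ is the same in $G$ and in $H$ and depends only on the part of $\Pi$ containing $v$. A \emph{schedule of length $k$} is a sequence of successively finer partitions $\Pi_0=\{V\},\Pi_1,\dots,\Pi_k$ in which $\Pi_{i+1}$ absorbs every part of $\Pi_i$.

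We describe a schedule by naming the sets split off in each step. A set stays absorbed under refinement, and the difference of two nested absorbed sets is absorbed. So it suffices to check that $\Pi_1$ absorbs $V$ and that the sets split off in one step are absorbed after the next.

\begin{lemma}\label{lem:schedule}
Suppose that there is a schedule of length $k$, and that every vertex at distance less than $d$ from $x$ in $G$ has the same neighborhood in $G$ and $H$. Then $U^{k+d}_x(G)\cong U^{k+d}_x(H)$.
\end{lemma}

\begin{proof}
By induction on $i$, each part of $\Pi_i$ carries a single $C^i$-color, the same in both graphs. In particular, every vertex has the same $C^k$-color in both graphs. By induction on $j$, every vertex within distance $d-j$ of $x$ has the same $C^{k+j}$-color in both graphs.
\end{proof}

To tell the full covers apart, call $S\subseteq V$ \emph{recognizable} if its two copies together form a union of stable classes of the disjoint union of $G$ and $H$. The number of neighbors in a recognizable set, the distance to it, and the number of shortest paths to it are constant on stable classes. This remains true if they are computed inside the subgraph induced by another recognizable set. If $U_x(G)\cong U_x(H)$, then by (L) each stable class meets both graphs. This gives the following criterion.

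\begin{lemma}\label{lem:recog}
If a recognizable set induces subgraphs of $G$ and $H$ with different sets of vertex degrees, then $U_x(G)\not\cong U_x(H)$.\qed
\end{lemma}

\section{The lower bound for every diameter}\label{s:lower}

\begin{theorem}\label{thm:lower}
Let $n$ be sufficiently large and $2\le D\le n$. Then
\begin{enumerate}
\item[\bf 1.] $T(n,D)\ge n+D-38-(D-n/2)_+$;
\item[\bf 2.] $T(n,D)\ge n+D-16\sqrt n$.
\end{enumerate}
\end{theorem}

In both constructions, refinement sweeps back and forth for about $n$ rounds before it detects any difference between the two graphs. The place where this happens is at distance about $D$ from the root.

\subsection{Below the threshold}\label{ss:small}

The \emph{capped ladder} $L_a$ has two paths $y_1\dots y_a$ and $y'_1\dots y'_a$, the \emph{rungs} $y_iy'_i$, and a \emph{cap} on ten vertices. The cap consists of the hexagon $s_0s_1\dots s_5$, the $4$-cycle $t_1t_4t_3t_5$, and the edges $s_jt_j$ for $j=1,3,4,5$. It is attached by the edges $y_as_0$ and $y'_as_2$. All vertices except $y_1$ and $y'_1$ have degree $3$. We call $t_4$ the \emph{tip}. Its shortest paths to $s_0$ pass through $t_1s_1$ or $s_4s_5$, and those to $s_2$ pass through $t_1s_1$, $t_3s_3$, or $s_4s_3$. This gives the following property.
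\begin{description}
\item[(A)] The tip is the unique vertex farthest from $\{y_1,y'_1\}$, at distance $a+3$. It has two shortest paths to $y_1$ and three to $y'_1$.
\end{description}

Let $a\ge2$, and let $b\ge5$ be odd. The graphs $G$ and $H$ consist of two blocks. Block $A$ is $L_a$, with rungs $A_i=\{y_i,y'_i\}$, and its tip is the root $x$. Block $B$ is obtained from a copy of $L_b$ with rungs $B_i=\{z_i,z'_i\}$. Delete the edge $z_1z'_1$, add a set $Q=\{q_1,q_2,q_3,q_4\}$, and join $z_1$ to $q_1,q_2$ and $z'_1$ to $q_3,q_4$. On $Q$ put the cycle $q_1q_2q_3q_4$ in $G$ and the cycle $q_1q_3q_2q_4$ in $H$. This is the only difference between the graphs, and $B$ is cubic in both.

To connect the blocks, divide $B$ into black and white vertices. The hexagon of its cap is black and the $4$-cycle of its cap is white. The rungs $B_b,B_{b-1},\dots,B_3$ follow the repeating pattern white, white, black, black. The sets $B_1$ and $B_2$ are black, and $Q$ is white. Since $b$ is odd, exactly half of $B$ is black. Each vertex of $B$ outside $Q\cup B_1\cup B_2\cup B_3$ has exactly one neighbor of the opposite shade. Now join $y_1$ to all black vertices and $y'_1$ to all white ones.

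Both graphs have $n'=2a+2b+24$ vertices and diameter $a+4$, which is also the distance from $x$ to $Q$. The degrees are $b+9$ on $A_1$, $4$ on $B$, and $3$ elsewhere.

\begin{lemma}\label{lem:small}
$U^t_x(G)\cong U^t_x(H)$ for $t=(n'-22)+(a+4)$, but $U_x(G)\not\cong U_x(H)$.
\end{lemma}

\begin{proof}
Consider the following sequence of steps.
\begin{center}
\begin{tabular}{lc}
Action & Steps\\ \hline
split off $A_1$ and $B$ & $1$\\
split off $A_2,\dots,A_a$ in turn & $a-1$\\
split the cap of $A$ into singletons & $1$\\
split $A_a,\dots,A_1$ into singletons in turn & $a$\\
split $B$ into black and white & $1$\\
split off $Q$, $B_1$, $B_2$, and $B_3$ & $1$\\
split off $B_4,\dots,B_b$ in turn & $b-3$\\
split the cap of $B$ into singletons & $1$\\
split $B_b,\dots,B_1$ into singletons in turn & $b$\\
split $Q$ into $\{q_1,q_2\}$ and $\{q_3,q_4\}$ & $1$
\end{tabular}
\end{center}
The set $B$ is absorbed because it is cubic and half black. The set $A_1$ is absorbed because each vertex of $B$ has one neighbor in it. The black set is absorbed once $Q,B_1,B_2,B_3$ are split off. The set $Q$ induces a $2$-regular graph in both $G$ and $H$, and each vertex of $B_1$ has two neighbors in it. For the other rungs and for the singletons, absorption is immediate. So this is a schedule of length $2a+2b+2=n'-22$, and Lemma \ref{lem:schedule} gives the first claim.

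The sets $A_1$, $A$, and $B$ are recognizable by their degrees. By (A), so is $\{y_1\}$, and hence so is the black set. The set $B_1$ consists of the black vertices with two white neighbors. Applying (A) inside $B$, we recognize $z_1$, and then the set $\{q_1,q_2\}$ of its white neighbors. This set spans an edge in $G$ but not in $H$, so Lemma \ref{lem:recog} applies.
\end{proof}

We can now prove Part 1 of Theorem \ref{thm:lower}. If $6\le D\le n/2-13$, take $a=D-4$ and choose $b$ so that $n-3\le n'\le n$. Then $T(n,D)\ge n+D-24$. For larger $D$, use
\[
T(n,D)\ge T(n,\lfloor n/2\rfloor-13)\ge 3n/2-38.
\]
For $2\le D\le5$, take $a=2$ and $n-4\le n'\le n-1$, and add a vertex adjacent to all others. The diameter becomes $2$. The new vertex is recognizable and can be split off in the first step of the schedule. Hence $T(n,D)\ge n'-21\ge n-25$.

\subsection{Above the threshold}

For $D\le n/2$, Part 2 follows from Part 1, so let $D>n/2$. Put $p=\lceil\sqrt n\rceil$. A \emph{rod} is a path with $p-3$ edges, each end of which is joined to all three vertices of its own triangle. The two ends of the path are \emph{joints}. A rod has $p+4$ vertices. To \emph{switch} edges $uu'$ and $vv'$ is to replace them by $uv'$ and $vu'$. A \emph{chain} is a sequence of rods in which an edge of the last triangle of each rod is switched with an edge of the first triangle of the next. We keep calling these vertex triples triangles.

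Take a chain of $a\ge1$ rods, the \emph{trunk}, and attach a leaf $x$ to its first joint. Let $\{e_1,e_2,e_3\}$ be its last triangle. Take three copies of a chain of $b\ge1$ rods, the \emph{legs}, and let $\{c_j,c'_j,c''_j\}$ be the first triangle of leg $j$. We obtain $G$ as follows:
\begin{itemize}
\item switch $c_jc'_j$ with $e_je_{j+1}$ for $j=1,2,3$, where $e_4=e_1$;
\item switch $c_1c''_1$ with $c_2c''_2$;
\item continue the chain of leg 1 by one \emph{extra rod}.
\end{itemize}
To obtain $H$ from $G$, switch an edge of the last triangle of leg 2 with its copy in leg 3.

The \emph{level} of a vertex is its distance from $x$, which is the same in both graphs. The first joints of the legs are on level $\alpha=ap+1$, and their last joints are on level $\beta=(a+b)p-2$.

\begin{lemma}\label{lem:large}
$U^t_x(G)\cong U^t_x(H)$ for $t=(2a+4b)p-6$, but $U_x(G)\not\cong U_x(H)$.
\end{lemma}

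\begin{proof}
Partition the vertices into \emph{fibers}. The three copies of a leg vertex form a fiber, and so does $\{e_1,e_2,e_3\}$. The remaining fibers are singletons. This partition absorbs every fiber on a level at most $\beta$.

The first step of the schedule puts all triangle vertices in one part, groups the path vertices of the rods by their distance to the nearer joint, and splits off $x$ and its neighbor as singletons. Switching preserves the fact that a triangle vertex is adjacent to one joint and two triangle vertices. So all these parts are absorbed once the fibers on level $2$ are split off. We continue as follows.
\begin{enumerate}
\item For $i=2,\dots,\beta$ in turn, split off the fibers on level $i$.
\item In one step, split off the vertices of the extra rod as singletons, and split each fiber on level $\beta+1$ into its vertex in leg 1 and the remaining pair.
\item For $i=\beta,\dots,\alpha+1$ in turn, split the fibers on level $i$ in the same way.
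\item In one step, split all levels up to $\alpha$ into singletons.
\item For $i=\alpha+1,\dots,\beta+1$ in turn, split the pairs on level $i$.
\end{enumerate}
The switch that defines $H$ does not change the number of neighbors of any vertex in any of the pairs. A vertex on levels $\alpha+1,\dots,\beta$ has neighbors only in its own leg. Hence each new set is absorbed one step later, and we have a schedule of length $3\beta-2\alpha+3$. The graphs differ only on level $\beta+1$. So Lemma~\ref{lem:schedule} gives an isomorphism at depth $4\beta-2\alpha+4=t$.

The root, the levels, and the set of joints are recognizable. We then recognize, one after another:
\begin{itemize}
\item the last joint of the extra rod, as the joint on the highest level;
\item the first joint of leg 1, as the joint on level $\alpha$ closest to the previous one;
\item $c''_1$, as its only neighbor on level $\alpha$;
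\item the first joint of leg 2, as the only joint on level $\alpha$ at distance $2$ from $c''_1$;
\item the last joint of leg 2, as the joint on level $\beta$ closest to the previous one.
\end{itemize}
The neighbors of this last joint on level $\beta+1$ induce a triangle in $G$ and a path in $H$. Lemma \ref{lem:recog} applies.
\end{proof}

It remains to choose the parameters. Put
\[
M=\Bigl\lfloor\frac{n-1}{p+4}\Bigr\rfloor,\qquad m=\min\Bigl\{\Bigl\lfloor\frac Dp\Bigr\rfloor-1,\ M-3\Bigr\},\qquad b=\Bigl\lfloor\frac{M-1-m}2\Bigr\rfloor,
\]
and $a=m-b$. For large $n$ we have $a,b\ge1$. There are $m+2b+1\le M$ rods, and hence at most $n$ vertices. Note that $n-5p-O(1)\le Mp\le n-4p+O(1)$.

Distances from $x$ or from a vertex of the trunk are at most $(m+1)p\le D$. All other distances are at most $(2b+1)p+O(1)\le(M-m)p+O(1)$. This is at most $\max\{3p,\,n-D-2p\}+O(1)\le D$. So both diameters are at most $D$. Finally, $mp\ge D-8p-O(1)$, and Lemma \ref{lem:large} yields
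\[
T(n,D)\ge(2m+2b)p-5\ge(m+M-2)p-5\ge n+D-15p-O(1).
\]
This completes the proof of Theorem \ref{thm:lower}.

\section{Long refinement and the diameter}\label{s:upper}

Put $\mu(n,D)=\min\{(D-n/2)_+,\sqrt n\}$.

\begin{theorem}\label{thm:upper}
There is a constant $0<c\le1$ such that every connected graph $G$ with $n$ vertices and diameter $D$ satisfies $\stabi G<n-c\,\mu(n,D)$.
\end{theorem}

\begin{corollary}
$T(n,D)\le n+D-\lfloor c\,\mu(n,D)\rfloor$.
\end{corollary}

\begin{proof}
Of two given graphs, let $G$ have the larger diameter $D'\le D$, and let it have $n'\le n$ vertices. By Lemma \ref{lem:BV}, depth $\stabi G+1+D'$ suffices. Since $\mu(n,D)\le\mu(n',D')+(n-n')+(D-D')$, this integer is less than $n+D+1-c\,\mu(n,D)$.
\end{proof}

The rest of this section proves Theorem \ref{thm:upper}, with notation independent of Section \ref{s:lower}. We show that a counterexample has a long tail of width essentially one and, elsewhere, a long ladder. The two must look alike locally. A parity property of the ladder then forces the tail to be followed by an equally long stretch of average width at least three. So the tail gains nothing in diameter over a ladder.

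\subsection{The trace and the cells}

Let $G$ be connected, with $K=\stabi G\ge1$, and put $\lambda=n-K$. A \emph{class} is an $i$-class for some $i$, and it is \emph{born} in round $i$ for the least such $i$. Any two classes are nested or disjoint. Let round $i\le K$ increase the number of classes by $e_i\ge1$. Call the round \emph{slow} if $e_i=1$, and \emph{fast} otherwise. We have
\begin{equation}\label{eq:budget}
\sum_{i=1}^K(e_i-1)+\sum_{X\text{ stable}}(|X|-1)=\lambda-1.
\end{equation}
Thus there are fewer than $\lambda$ fast rounds, and $C^i$ has at most $i+\lambda$ colors. At most $4\lambda$ classes are born in fast rounds, and at most $2\lambda$ vertices lie in stable classes that are not singletons. Call $v$ \emph{ordinary} if $\{v\}$ is a class born in a slow round. All but at most $6\lambda$ vertices are ordinary.

If $u$ and $v$ are first separated in round $i\ge2$, then some bijection $N(u)\to N(v)$ preserves $C^{i-2}$ but not $C^{i-1}$. So some neighbors of $u$ and $v$ are first separated in round $i-1$. Working backwards from round $K$, we obtain two walks $u_1,\dots,u_K$ and $v_1,\dots,v_K$ such that $u_i$ and $v_i$ are first separated in round $i$. We fix these walks and call them the \emph{trace}. The $(i-1)$-class $Z_i$ containing $u_i$ and $v_i$ is called \emph{active}. A slow round $i$ splits $Z_i$ in two and splits nothing else.

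Regarded as edges on $V(G)$, the pairs $u_iv_i$ form a forest. Indeed, if $i$ were the least index on a cycle, the other pairs of the cycle would give $C^i(u_i)=C^i(v_i)$.

\begin{lemma}\label{lem:trace}\mbox{}
\begin{enumerate}
\item[\bf 1.] For $j\ge i$, the vertices $u_j$ and $v_j$ are equally far from $Z_i$.
\item[\bf 2.] Every vertex is at distance less than $i+\lambda$ from $Z_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
{\bf 1.} The vertex $u_j$ is within distance $j-i$ of $Z_i$, and $C^{j-1}(u_j)=C^{j-1}(v_j)$. Apply (N).

{\bf 2.} The pairs with $j\ge i$ form a forest with $i+\lambda-1$ components. The distance to $Z_i$ is constant on each of them.
\end{proof}

For $Y\subsetneq V(G)$, the \emph{cells} of $Y$ are the maximal classes contained in $Y$. They are disjoint and cover all but at most $2\lambda$ vertices of $Y$.

\begin{lemma}\label{lem:cells}
Let $X$ be a cell of $Y$ born in round $i$.
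\begin{enumerate}
\item[\bf 1.] If $N(X)\subseteq Y$, then each vertex of $N(X)$ lies in a cell born by round $i+1$.
\item[\bf 2.] If round $i$ is slow, then it creates no other cell and splits no subset of a cell.
\end{enumerate}
\end{lemma}

\begin{proof}
Part 1 follows from (N). In Part 2, the only class split is $Z_i$. By the maximality of $X$, neither $Z_i$ nor $Z_i\setminus X$ is contained in $Y$.
\end{proof}

\subsection{Paths of vertices of degree two}

\begin{lemma}\label{lem:threads}
Every vertex is at distance less than $12\lambda$ from a vertex whose degree is not $2$.
\end{lemma}

\begin{proof}
As $K\ge1$, the graph is not regular. Let the \emph{rank} of a vertex be its distance from the vertices of degree other than $2$. Suppose that the largest rank is $h\ge12\lambda$. For $j\le h$, the vertices of rank at least $j$ form a $j$-class. Choose a slow round $i$ with $h-\lambda<i\le h$. Then $Z_i$ consists of the vertices of rank at least $i-1$.

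The vertices of degree $2$ induce disjoint paths, which we call \emph{threads}. A thread is \emph{long} if it meets $Z_i$. Let there be $M$ long threads. A vertex of rank $j$ on any other thread is at distance at least $j+i-1$ from $Z_i$, so $j\le\lambda$ by Lemma \ref{lem:trace}. Hence, for $\lambda<j\le i-2$, there are exactly $2M$ vertices of rank $j$, two \emph{mates} on each long thread. Each has a lower neighbor of rank $j-1$ and an upper neighbor of rank $j+1$.

For $t>i$, the ranks of $u_t$ and $v_t$ are equal whenever one of them is at most $i-1$. The pair cannot turn around at a rank $j$ with $\lambda<j\le i-2$, since then a pair would repeat. Fix $j$ with $3h/4\le j\le i-2$. After round $i$, the trace passes rank $j$ alternately downwards and upwards, starting downwards. Two downward passages are at least $2(j-\lambda)\ge i$ rounds apart.

For a long thread $P$, let $I_t(P)$ be the multiset of the $C^t$-colors of its two vertices of rank $j$. Consider a downward passage with $u_t\in P$ and $v_t\in Q$ of rank $j$. We claim that
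\begin{equation}\label{eq:threads}
I_{t-i}(P)=I_{t-i}(Q)\quad\text{and}\quad I_t(P)\ne I_t(Q).
\end{equation}
The equality is clear if $t-i\le j$. Otherwise, walk along both threads simultaneously, starting upwards from $u_t$ and $v_t$. The first walk reaches the mate of $u_t$ within $2(h-j)+1\le i-1$ steps. Until then, corresponding vertices have equal $C^{t-i}$-colors. These colors reveal whether the rank is $j$, so the second walk reaches the mate $\bar v$ of $v_t$ at the same moment. The equality follows.

Suppose that $I_t(P)=I_t(Q)$. Then $C^t(u_t)=C^t(\bar v)$, so the upper neighbors of $u_t$ and $\bar v$ have equal $C^{t-1}$-colors. We also have $C^{t-1}(v_t)=C^{t-1}(\bar v)$. By the mirror symmetry of the part of $Q$ between $v_t$ and $\bar v$, their upper neighbors have equal $C^{t-1}$-colors too. Thus $C^{t-1}(u_{t-1})=C^{t-1}(v_{t-1})$, a contradiction. This proves \eqref{eq:threads}.

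So each downward passage strictly refines the partition of the long threads by $I_t$. There are therefore at most $M-1$ downward passages, and at most $2M-2$ passages in all. Consider the forest of pairs $u_tv_t$ with $t>i$, which has $i+\lambda$ components. For each of the ranks $0,\dots,i-1$, the vertices of that rank form a union of components. For each rank in $[3h/4,i-2]$, we have just shown that there are at least two of them. This interval contains more than $h/4-\lambda-1\ge\lambda$ ranks, a contradiction.
\end{proof}

\subsection{A tail and a ladder}

Suppose that Theorem \ref{thm:upper} is false. Then there is a sequence of graphs with
\[
\lambda\ll\sqrt n\qquad\text{and}\qquad\lambda\ll\Delta:=D-n/2,
\]
where $f\ll g$ means $f=o(g)$ along the sequence. From now on, $G$ is a sufficiently late member of this sequence. All constants in $O(\cdot)$ are absolute.

Let $p_0\dots p_D$ be a shortest path of length $D$, called the \emph{spine}, and put $\rho=\lfloor(D-1)/2\rfloor$. The balls of radius $\rho$ around $p_0$ and $p_D$ are disjoint, so we may assume that the first has at most $n/2$ vertices. \emph{Level} $j$ is the set of vertices at distance $j$ from $p_0$, and its \emph{width} $w_j$ is its size. Then
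\begin{equation}\label{eq:volume}
\sum_{j=0}^{\rho}(w_j-2)\le-\Delta.
\end{equation}
Call $j$ a \emph{neck} if $w_j=1$.

\begin{lemma}\label{lem:tail}
There is a neck $a$ with $\lambda\ll a\ll n$ such that only $O(\lambda)$ vertices on levels $0,\dots,a$ lie off the spine, and only $O(\lambda)$ necks lie between $a$ and $\rho$.
\end{lemma}

\begin{proof}
A neck $j$ has a \emph{left side}, the union of the levels at most $j$, and a \emph{right side}, the union of the levels at least $j$. At least one side contains no active class. To see this, suppose that $Z_i$ and $Z_k$ lie in opposite sides, with $i\le k$. Consider the last $t\in[i,k]$ at which $u_t$ or $v_t$ equals $p_j$. The other of these two vertices is then in the side of $Z_k$ and differs from $p_j$. So it is farther from $Z_i$ than $p_j$ is, contrary to Lemma \ref{lem:trace}.

Call a neck $j$ ordinary if $p_j$ is ordinary. Let $Y'$ be a side of an ordinary neck $j$ that contains no active class, and let $Y\subseteq Y'\setminus\{p_j\}$ be a side of another neck. Each ordinary vertex of $Y'$, including $p_j$, is a cell of $Y'$ by itself. These cells are born in distinct rounds, and Lemma \ref{lem:cells}.1 applies to all cells other than $\{p_j\}$. Hence the first-born and the last-born ordinary vertices of $Y$ are at distance at least $|Y|-O(\lambda)$. A shortest path $P$ between them stays in $Y$ and misses only $O(\lambda)$ of its vertices. Each missed vertex has at most three neighbors on $P$, so all but $O(\lambda)$ vertices of $P$ have degree $2$. By Lemma \ref{lem:threads}, $|Y|=O(\lambda^2)\ll n$. (If $Y$ has no ordinary vertex, this bound is trivial.)

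The right side of a neck $j\le\rho$ has at least $n/4$ vertices. Therefore all ordinary necks up to $\rho$, except possibly the last, have no active class in their left side. By \eqref{eq:volume}, there are at least $\Delta-6\lambda$ ordinary necks up to $\rho$. Let $a$ be the third last of them, and let $Y$ be its left side. The preceding paragraph applies to $Y$. So $\lambda\ll a\ll n$, and only $O(\lambda)$ necks lie between $a$ and $\rho$.

It remains to show that the path $P$ has length at most $a+O(\lambda)$. Every vertex of $Y$ is within distance $a$ of $p_0$. It is also within distance $a$ of $p_a$, since otherwise it would be farther than $D$ from $p_D$. The vertices $p_0$ and $p_a$ are within $O(\lambda)$ of two vertices of $P$. These two vertices are at least $a-O(\lambda)$ apart, and each is within $a+O(\lambda)$ of both ends of $P$. The bound follows.
\end{proof}

We call the union of levels $0,\dots,a$ the \emph{tail}.

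\begin{lemma}\label{lem:ladder}
The levels beyond $\rho/2$ contain disjoint two-element classes $X_1,\dots,X_m$, with $m\gg\lambda$, such that the edges between consecutive classes form perfect matchings and $N(X_j)\subseteq X_{j-1}\cup X_j\cup X_{j+1}$ for $1<j<m$.
\end{lemma}

\begin{proof}
There are $o(n)$ necks up to $\rho$, so \eqref{eq:volume} gives $\sum_{j\le\rho}|w_j-2|=o(n)$. Hence we can choose two disjoint \emph{slabs} between levels $\rho/2$ and $\rho$. Each is a union of at least $\rho/5$ consecutive levels, the first and the last of width $2$. Let $Z$ be the earliest active class contained in one of the slabs, let $Y$ be the other slab, and let $f$ be the distance from $Z$. If there is no such $Z$, let $Y$ be either slab and let $f$ be the level. By Lemma \ref{lem:trace},
\begin{equation}\label{eq:flat}
f(u_i)=f(v_i)\quad\text{whenever } Z_i\subseteq Y.
\end{equation}
Let $Y$ have $L$ levels, so that $|Y|=(2+o(1))L$. It contains a path along which $f$ takes $L$ consecutive values in order. Indeed, we can use part of a shortest path to $Z$ from the far end of $Y$, or part of the spine if there is no $Z$.

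\smallskip\noindent\emph{Step 1: a sequence of cells.}
Call a cell of $Y$ \emph{good} if it is born in a slow round, avoids the first and last levels of $Y$, and every non-singleton class contained in it is split in a slow round. By \eqref{eq:budget}, only $O(\lambda)$ cells are not good.

For a class $X\subseteq Y$, put $\varphi(X)=|f(X)|-1$. If $X$ is split into $k$ parts, then $\varphi(X)$ exceeds the sum of $\varphi$ over the parts by at most $k-1$. In a slow round it does not exceed this sum at all, by \eqref{eq:flat}. Thus $f$ is constant on good cells and, by \eqref{eq:budget}, the sum of $\varphi$ over all cells is $O(\lambda)$. So $f$ takes only $O(\lambda)$ values on the part of $Y$ outside good cells. Call these values, together with $f(u_K)$, \emph{exceptional}.

Put $k=\lfloor\sqrt n\rfloor$, and divide the $L$ values on our path into intervals of length $k$. Only $O(\lambda)\ll L/k$ intervals contain an exceptional value. So one of the others is the image under $f$ of at most $(2+o(1))k$ vertices of $Y$. Let $W_1,\dots,W_k$ be the cells met by the corresponding part of the path. They are distinct and good, and all their neighbors lie in $Y$. For $1<j<k$, the neighbors of $W_j$ lie in good cells.

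By Lemma \ref{lem:cells}, good cells are born in distinct rounds, and adjacent good cells are born in consecutive rounds. It follows that $W_1,\dots,W_k$ are born in $k$ consecutive rounds, in this order or its reverse, and that
\[
N(W_j)\subseteq W_{j-1}\cup W_j\cup W_{j+1}\qquad\text{for }1<j<k.
\]
No cell is split during these $k$ rounds. Call $W_j$ \emph{inner} if $3\le j\le k-2$. An inner cell is still unsplit one round after both adjacent cells are born. Hence all its vertices have equally many neighbors in $W_{j-1}$, and equally many in $W_{j+1}$.

\smallskip\noindent\emph{Step 2: the sizes of the cells.}
Say that round $i$ \emph{visits} $W_j$ if $Z_i\subseteq W_j$. Being good, $W_j$ is visited exactly $|W_j|-1$ times, always in slow rounds, and it is refined in no other round. If round $i$ visits an inner cell $W_j$, then it comes after the $k$ birth rounds, and $i<K$ because $f(u_K)$ is exceptional. Consequently each of the rounds $i-1$ and $i+1$ visits $W_{j-1}$, $W_j$, or $W_{j+1}$.

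A one-element cell is never visited. So no larger cell lies between two inner one-element cells, since the trace could never leave. The inner one-element cells are thus consecutive, and there are $O(\lambda)\ll k$ of them by Lemma \ref{lem:threads}. As the average size is at most $2+o(1)$, all but $o(k)$ cells have size $2$. Hence there is a run $X_1,\dots,X_m$ of $m\ge k/3$ consecutive inner cells, all of size at least $2$, with $|X_1|=|X_m|=2$. The trace can enter or leave this run only at its end cells, each of which is visited once. So it traverses the run exactly once, say from $X_1$ to $X_m$.

Suppose that $|X_j|=2$ with $j>1$, and let round $i$ be the visit to $X_j$. Then round $i-1$ is the last visit to $X_{j-1}$, so all vertices of $X_{j-1}$ are singletons after it. This round is slow, so $u_i$ and $v_i$ have different neighborhoods in $X_{j-1}$. By Step 1, every vertex of $X_{j-1}$ then has exactly one neighbor in $X_j$. None of these vertices was a singleton before round $i-1$, for otherwise $X_j$ would have been split before round $i$. A slow round creates at most two singletons. Thus $|X_{j-1}|=2$, and the edges between $X_{j-1}$ and $X_j$ form a perfect matching. Downward induction from $j=m$ completes the proof.
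\end{proof}

We call $X_1\cup\dots\cup X_m$ the \emph{ladder}, and the classes $X_j$ its \emph{pairs}. For $1<j<m$, the vertices of $X_j$ have degree $3$ if they are adjacent, and degree $2$ otherwise.

\subsection{The parity argument}

Let $E=O(\lambda)$ be the number of tail vertices off the spine, and put $\Lambda=12\lambda+E+3$. The next lemma says that the ladder can resemble the tail only if its colors repeat.

\begin{lemma}\label{lem:repeat}
Let $y\in X_k$ with $\Lambda<k\le m-\Lambda$, and let $z$ lie on a level at most $a-\Lambda$. If $C^t(y)=C^t(z)$ with $t\ge\Lambda$, then two of the pairs $X_{k-\Lambda},\dots,X_{k+\Lambda}$ share a $C^{t-\Lambda}$-color.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:threads} and (L), moving fewer than $12\lambda$ steps from $y$ and $z$ gives vertices $y_0$ and $z_0$ of degree $3$ with the same $C^{t-12\lambda}$-color. Put $s=E+1$. Let $\{y_j,y'_j\}$, for $|j|\le s$, be the pairs around $y_0$, labeled so that $y_{-s}\dots y_s$ and $y'_{-s}\dots y'_s$ are paths. Lift the edge $y_0y'_0$ and these two paths, outwards from $y_0$, to vertices $z_j$ and $z'_j$.

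These $4s+2$ vertices lie in $2s+3$ levels of the tail, which contain at most $2s+3+E<4s+2$ vertices. So two of them coincide. If their indices differ, we are done. Otherwise take $z_j=z'_j$ with $|j|$ minimal. Since $z_0$ and $z'_0$ are adjacent, $j\ne0$; say $j>0$. Then $z_j$ has the two distinct neighbors $z_{j-1}$ and $z'_{j-1}$. So $y_j$ has two neighbors whose $C^{t-\Lambda}$-colors occur in the pair $\{y_{j-1},y'_{j-1}\}$. Only one of them belongs to that pair.
\end{proof}

Choose an even $R$ with $\lambda\ll R\ll\min\{a,m\}$. By Lemma \ref{lem:trace}, the class $Z_R$ contains a vertex $y$ within distance $2R$ of the middle of the ladder and a vertex $z$ within distance $2R$ of $p_{\lfloor a/2\rfloor}$. We fix these two vertices. By the symmetry of the ladder, each pair within distance $O(R)$ of $y$ is monochromatic under $C^R$.

Apply Lemma \ref{lem:repeat} to $y$ and, using (L), to a vertex $3\Lambda$ pairs further on. We obtain indices $i<j<i'<j'$, all within $O(\lambda)$ of the index of $y$, such that $X_i$ and $X_j$ have the same $C^{R/2}$-color, and so do $X_{i'}$ and $X_{j'}$. Put $S=X_{i+1}\cup\dots\cup X_{j'-1}$. Every $C^{R/2}$-color on $N(S)$ occurs on $S$. By induction on $d\le R/2$, the $C^{R/2-d}$-color of a vertex at distance $d$ from $S$ occurs on $S$.

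Choose $r$ with $1\le r\le|S|=O(\lambda)$ such that $C^r$ and $C^{r+1}$ induce the same partition of $S$. The $C^r$-colors occurring on $S$ are called \emph{types}, and $q=O(\lambda)$ is their number. A vertex is \emph{sound} if its $C^{r+1}$-color occurs on $S$, and \emph{faulty} otherwise. Faulty vertices exist because $r<K$.

A sound vertex has degree $2$ or $3$, and its type determines the multiset of the types of its neighbors. Looking at $S$, we see that at most two of these neighbors have a type different from its own. Join two distinct types if they occur on adjacent sound vertices. The resulting \emph{type graph} is a path or a cycle.

Let the \emph{height} $\hgt(v)$ be the distance from $v$ to the faulty vertices, and let $h$ be the largest height. We use three facts. The first follows by induction on $j$, the second from (N), and the third from the connectedness of the type graph.
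\begin{description}
\item[(H1)] Vertices of the same type and of height at least $j$ have equal $C^{r+j}$-colors.
\item[(H2)] The vertices of height at most $j$ form a union of $(r+j+1)$-classes.
\item[(H3)] If $\hgt(v)\ge q$, then every type occurs at distance less than $q$ from $v$.
\end{description}
By the choice of $S$, we have $\hgt(y)\ge R/3$. By (H2), also $\hgt(z)\ge R/3$.

Call an edge a \emph{rung} if it joins two vertices of degree $3$ and of the same type. All other edges are \emph{rails}.

\begin{lemma}\label{lem:parity}
The number of rails leaving any set of sound vertices is even.
\end{lemma}

\begin{proof}
It suffices to show that each sound vertex is incident with exactly two rails. If not, there is a type $\gamma_0$ of degree $3$ whose sound vertices have at least two neighbors of type $\gamma_0$. The type graph is then a path $\gamma_0,\dots,\gamma_{q-1}$. Put $\ell=\max\{q-1,1\}$.

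Let $v$ have type $\gamma_0$ and height more than $q$. There are three paths of length $\ell$ from $v$ that are otherwise disjoint. This is clear for $q=1$. For $q\ge2$, one path follows the types $\gamma_0,\dots,\gamma_{q-1}$. The other two first go to distinct neighbors of type $\gamma_0$ and then follow the types up to $\gamma_{q-2}$. The paths cannot merge, because for $0<j<q-1$ a sound vertex of type $\gamma_j$ has only one neighbor of type $\gamma_{j-1}$.

These paths have $3\ell+1$ vertices within $2\ell+1$ levels, so at least $\ell$ of the vertices lie off the spine. By (H3), there is such a configuration within distance $2q$ of every spine vertex that is within distance $R/4$ of $z$. We can therefore find $\Omega(R/q)$ disjoint ones in the tail. This gives $E=\Omega(R)$, contrary to $\lambda\ll R$.
\end{proof}

\begin{lemma}\label{lem:height}
$\hgt(p_j)=j+O(\lambda)$ for all $j\le a$.
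\end{lemma}

\begin{proof}
Among the first $O(\lambda)$ levels there are three consecutive necks $j-1$, $j$, $j+1$. The only edge leaving levels $0,\dots,j$ is then a rail, as $p_j$ has degree $2$. By Lemma \ref{lem:parity}, these levels contain a faulty vertex. So the height of any vertex exceeds its level by at most $O(\lambda)$.

Let $1\le j\le\min\{a,h-q\}$. By (H3), the type of a vertex of height $j$ also occurs at a greater height. By (H1) and (H2), round $r+j+1$ splits a class whose vertices all have height at least $j$. If this round is slow, the class is active. Lemma \ref{lem:trace} then gives a vertex of height at least $j$ on a level at most $j+O(\lambda)$. Its level is also at least $j-O(\lambda)$, so it is within distance $O(\lambda)$ of $p_j$. Since fewer than $\lambda$ rounds are fast, the assertion follows for all $j\le\min\{a,h\}$.

It remains to exclude $h<a$. Assume this inequality. By (H3) applied to $p_h$, there is $h_0=h-O(\lambda)$ such that every type occurs outside the ladder at height at least $h_0$. Follow a shortest path from $y$ towards the faulty vertices. It contains a subpath $P$ in the ladder, of length $\lfloor R/5\rfloor$, whose heights lie between $R/12$ and $h_0$.

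The two vertices of any pair met by $P$ have equal heights. Otherwise, let $g\le h_0$ be the smaller height. By (H1) and (H2), the two vertices are first separated in round $r+g+1$. The pair is a class, so it must be an $(r+g)$-class. But by (H1) this class also contains a vertex outside the ladder. Hence $P$ runs through consecutive pairs, and different pairs along it have different heights.

The coloring $C^{r+h}$ determines the height and has at most $r+h+\lambda$ colors. So for all but $O(\lambda)$ values of $g$, the vertices of height $g$ have a single $C^{r+h}$-color. Choose such a value $g$ that is attained in the middle third of $P$. Then $g\gg\lambda$ and $h-g\gg\lambda$. Some $p_j$ with $j\le h$ has height $g$, and $j=g+O(\lambda)\le a-\Lambda$. By Lemma \ref{lem:repeat}, two different pairs along $P$, of heights at most $g+\Lambda<h-\Lambda$, share a $C^{r+h-\Lambda}$-color. This contradicts (H2).
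\end{proof}

We now finish the proof of Theorem \ref{thm:upper} by showing that
\begin{equation}\label{eq:goal}
\sum_{j=0}^{2a}w_j\ge4a-O(\lambda).
\end{equation}
This is enough. We have $2a\le\rho$, and only $O(\lambda)$ necks lie between $a$ and $\rho$. So \eqref{eq:goal} and \eqref{eq:volume} give $\Delta=O(\lambda)$, a contradiction.

A vertex on level $j>a$ is at distance $j-a$ from $p_a$. By Lemma \ref{lem:height}, there are $j_0=O(\lambda)$ and $j_1=2a-O(\lambda)$, with $j_1\le2a$, such that all vertices on levels $j_0,\dots,j_1$ are sound. We may assume that $j_0-1$, $j_0$, and $j_0+1$ are necks. Let $V_j$ be the union of levels $j_0,\dots,j$, for $j\le j_1$. Exactly one edge joins $V_j$ to the lower levels, and it is a rail. By Lemma \ref{lem:parity}, an odd number of rails join level $j$ to level $j+1$.

If level $j$ consists of two vertices of degree $2$, then at most two edges lead to level $j+1$, and all of them are rails. So there is exactly one, and $j+1$ is a neck. Consequently, all but $O(\lambda)$ of the levels of width at most $2$ in $(a,j_1]$ contain a vertex of degree $3$.

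Let $k$ be the last level up to $j_1$ of width at most $2$, so that $k\ge a$. If $|V_k|>4a$, then \eqref{eq:goal} holds. Assume that $|V_k|\le4a$. We show that $V_k$ has only $O(\lambda)$ vertices of degree $3$.

Let $W$ be $V_a$ or $V_k$, and let $n_\gamma$ count its vertices of type $\gamma$. At most five edges leave $W$. Take any path $\gamma_0,\dots,\gamma_s$ in the type graph, with $s\ge1$. Let $m_i$ count the edges inside $W$ between types $\gamma_i$ and $\gamma_{i+1}$, and let $b_i$ count the edges leaving $W$ from vertices of type $\gamma_i$. Then
\[
n_{\gamma_0}\le m_0+b_0,\qquad m_{i-1}\le n_{\gamma_i}\le m_i+b_i\quad(0<i<s),\qquad m_{s-1}\le2n_{\gamma_s}.
\]
Thus $n_\gamma\le2n_{\gamma'}+5$ for any two types. Since $a\gg q$, each type occurs $\Theta(a/q)$ times in both $V_a$ and $V_k$. The set $V_a$ lies in the tail and so has $O(\lambda)$ vertices of degree $3$. Hence the same is true of $V_k$.

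It follows that all but $O(\lambda)$ levels in $(a,2a]$ have width at least $3$. This proves \eqref{eq:goal}, and with it Theorem \ref{thm:upper}.

\section{Comments and questions}\label{s:open}
\mbox{}

\que
For large $n$ and $2\le D\le n/2$, the gap $n+D-T(n,D)$ lies between $0$ and $38$. We have not optimized this constant. What is the exact value?

\que
For a fixed $\gamma\in(1/2,1)$ and $D=\lfloor\gamma n\rfloor$, the gap is $\Theta(\sqrt n)$. Does its ratio to $\sqrt n$ converge, and how does the limit depend on $\gamma$?

\que
The graphs used above the threshold have maximum degree $5$, whereas those used below it have vertices of large degree. For which diameters can the depth $n+D-O(1)$ be attained by graphs of bounded degree?

\begin{thebibliography}{9}

\bibitem{Angluin}
D.~Angluin. Local and global properties in networks of processors. In \emph{Proc.\ STOC 1980}, 82--93.

\bibitem{BV}
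P.~Boldi and S.~Vigna. Fibrations of graphs. \emph{Discrete Math.} 243 (2002), 21--66.

\bibitem{DKP}
D.~Dereniowski, A.~Kosowski, and D.~Pajak. Distinguishing views in symmetric networks: A tight lower bound. arXiv:1407.2511, 2014.

\bibitem{Hendrickx}
J.~M.~Hendrickx. Views in a graph: To which depth must equality be checked? \emph{IEEE Trans.\ Parallel Distrib.\ Syst.} 25 (2014), 1907--1912.

\bibitem{KdM}
S.~Kiefer and T.~D.~de~Mel. A classification of long-refinement graphs for Colour Refinement. arXiv:2510.20802, 2025.

\bibitem{KM}
S.~Kiefer and B.~D.~McKay. The iteration number of Colour Refinement. In \emph{Proc.\ ICALP 2020}. arXiv:2005.10182.

\bibitem{KV}
A.~Krebs and O.~Verbitsky. Universal covers, color refinement, and two-variable counting logic: Lower bounds for the depth. In \emph{Proc.\ LICS 2015}. arXiv:1407.3175.

\bibitem{Norris}
N.~Norris. Universal covers of graphs: Isomorphism to depth $n-1$ implies isomorphism to all depths. \emph{Discrete Appl.\ Math.} 56 (1995), 61--74.

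\end{thebibliography}

\end{document}
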